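\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\flad}{\mathrm{FLAd}}
\newcommand{\fad}{\mathrm{FAd}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{Sphere asymptotics and identities of free adequate monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adequate, Ehresmann, growth, identities, monoid, retract-free tree}

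\begin{document}

\begin{abstract}
We give asymptotic formulae for the sizes of spheres in free adequate monoids. In the free left adequate monoid of any finite rank $r\geq2$, the sphere of radius $n$ has asymptotically $c\lambda_r^nn^{-1/2}$ elements, and the proportion of idempotents has order $1/n$. In the free two-sided adequate monoid of any finite rank $r\geq5$, it has asymptotically $c\gamma_r^nn^{-3/2}$ elements, and the proportion of idempotents converges to a limit strictly between $0$ and $1$. We characterise $\lambda_r$ and $\gamma_r$ and determine both to within $O(1/r)$. In these ranks, this answers a question of Aird and Heath.

We also show that the monogenic free adequate monoid generates the variety of all Ehresmann monoids, which determines its enriched identities.
\end{abstract}
\maketitle

\section{Introduction}

Fountain's \textit{adequate} and \textit{left adequate} monoids \cite{FOU} retain the commuting idempotents of inverse monoids, but replace regularity by a cancellation condition. Their free objects $\fad(X)$ and $\flad(X)$ were described by Kambites \cite{KAM,KAM2}, whose \textit{retract-free trees} play the part that Munn trees \cite{MUN} play for free inverse monoids.

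A Munn tree is a subtree of the Cayley graph of a free group. Munn trees can therefore be counted exactly, and Kambites, Nyberg-Brodda, Szak\'acs and Webb \cite{KNSW} used this to find the growth rates of free inverse monoids. Retract-free trees are harder to count, since whether a branch retracts may depend on edges arbitrarily far away. Aird and Heath \cite{AH} showed that the sphere of radius $n$ in $\flad(a)$ is counted by the partitions of $n+1$. In rank $r$ they obtained the lower bounds $r$ and $2r$ for the growth rates of $\flad(X)$ and $\fad(X)$, and asked for the true growth rates of these monoids and of their idempotents. Closely related trees, the \textit{cores} of constraint satisfaction, have been enumerated by computer up to $20$ vertices \cite{BBSW}.

Here we determine the sizes of spheres up to a factor $1+o(1)$. For $\flad(X)$ of any finite rank $r\geq2$, the numbers of elements and of idempotents of length $n$ are asymptotic to constant multiples of
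\[\lambda_r^n\,n^{-1/2}\quad\text{and}\quad\lambda_r^n\,n^{-3/2},\qquad\text{where }\ \lambda_r=er-1+\frac1{2e}+O(1/r).\]
For $\fad(X)$ of any finite rank $r\geq5$, both numbers are asymptotic to constant multiples of
\[\gamma_r^n\,n^{-3/2},\qquad\text{where }\ \gamma_r=2er-2+\frac1{2e}+O(1/r).\]
Thus a positive proportion of the elements of $\fad(X)$ are idempotent, whereas idempotents are exponentially rare in the free inverse monoids of rank at least $2$ with their usual word length \cite{KNSW}. The rates $\lambda_r$ and $\gamma_r$ are specified by an implicit equation, not in closed form. We do not obtain asymptotics for $\fad(X)$ in ranks $1$ to $4$.

Our method is to map each tree to the Cayley graph of the free group, and to cut it at the edges whose image is covered only once. No retraction crosses such an edge, and the main work is to show that the resulting pieces are small. Cutting into irreducible pieces is a familiar strategy for self-avoiding walks, going back to Kesten \cite{KES}, and we also use a tree-graph inequality in the sense of Aizenman and Newman \cite{AN}. The exponent $3/2$ is the one known for recursively defined trees \cite{BBY} and for lattice trees in high dimensions \cite{HS}. The standard theorems of the former kind assume analyticity beyond the critical point. We avoid this assumption by a Banach algebra argument in the spirit of \cite{CNW}.

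We then consider identities. Aird and Heath classified the enriched identities of $\flad(a)$, and showed that $\fad(a)$ satisfies no non-trivial monoid identity. We complete this picture by showing that $\fad(a)$ satisfies only those enriched identities which hold in every adequate monoid.

Section~\ref{sec:prelims} sets up notation, and Section~\ref{sec:props} develops the decomposition of trees. The growth results are Theorems~\ref{thm:left}, \ref{thm:two} and~\ref{thm:rank} of Section~\ref{sec:growth}. Section~\ref{sec:identities}, which can be read independently of Sections~\ref{sec:props} and~\ref{sec:growth}, treats identities.

\section{Preliminaries}\label{sec:prelims}

\subsection{Adequate monoids}

A monoid with a unary operation $+$ is \textit{left Ehresmann} if it satisfies
\[x^+x\approx x,\qquad (x^+y^+)^+\approx x^+y^+\approx y^+x^+,\qquad (xy)^+\approx(xy^+)^+.\]
It is \textit{left adequate} if also $x^2\approx x\to x\approx x^+$ and $xz\approx yz\to xz^+\approx yz^+$. The right-handed notions are dual, and use an operation $\ast$. A monoid is \textit{adequate} if it is both left and right adequate. It is \textit{Ehresmann} if it is both left and right Ehresmann and satisfies $(x^+)^*\approx x^+$ and $(x^*)^+\approx x^*$.

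An \textit{$X$-tree} is a finite directed tree with edges labelled by $X$, together with a \textit{start} and an \textit{end} vertex such that the path from start to end is directed. It is a \textit{left} $X$-tree if all edges point away from the start. Morphisms preserve directions, labels and both distinguished vertices, and we identify isomorphic trees. A \textit{retraction} is an idempotent endomorphism, and a tree is \textit{retract-free} if its only retraction is the identity. Each $X$-tree $T$ retracts onto a unique retract-free tree $\overline T$, and $\overline S=\overline T$ exactly when there are morphisms $S\to T$ and $T\to S$.

Trees are multiplied by gluing the end of the first to the start of the second. The operation $+$ moves the end to the start, and $\ast$ moves the start to the end. Under these operations, all $X$-trees are generated by the one-edge trees representing the letters of $X$.

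\begin{theorem}[Kambites \cite{KAM,KAM2}]\label{thm:kam}
The map $T\mapsto\overline T$ induces a congruence on the $X$-trees, and the quotient is $\fad(X)$. The left $X$-trees, under multiplication and $+$, give $\flad(X)$ in the same way. These monoids are also the free Ehresmann and free left Ehresmann monoids on $X$. Their idempotents are the retract-free trees whose start and end coincide.
\end{theorem}

The \textit{length} of an element is the least number of occurrences of generators in a term representing it. By \cite[Section 4.1]{AH}, this is the number of edges of its retract-free tree. We write $S_L(n)$ and $S(n)$ for the sets of elements of length $n$ in $\flad(X)$ and $\fad(X)$, and $S_{L,E}(n)$ and $S_E(n)$ for their sets of idempotents.

\subsection{Marked trees}

Until the end of Section~\ref{sec:growth}, $X$ has finite size $r\geq2$, and we treat two cases together.
\begin{itemize}
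\item In the \textit{left case}, $A=X$ and $d=q=r$.
\item In the \textit{two-sided case}, $A=X\cup X^{-1}$, $d=2r$ and $q=2r-1$.
\end{itemize}

A \textit{marked tree} is a finite $X$-labelled directed tree $T$ with a non-empty list of vertices, called \textit{marks}. Repetitions are allowed, and the first mark is the \textit{root}. In the left case we require all edges to point away from the root. Morphisms preserve marks, and $T$ is \textit{rigid} if its only endomorphism is the identity. We write $|T|$ for the number of edges.

Crossing an edge labelled $x$ reads $x$ in the forward direction and $x^{-1}$ in the backward direction. The \textit{position} $\phi(v)$ of a vertex $v$ is the element of the free group on $X$ read along the path from the root to $v$. Thus $\phi$ maps $T$ to the Cayley graph $\Gamma$ of the free group, and we call $\phi(T)$ the \textit{image} of $T$. The endomorphisms of $T$ are exactly the endomorphisms of the underlying undirected graph which preserve marks and positions. For $g\in\Gamma$ we write $|g|=\dist(1,g)$.

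The \textit{skeleton} of $T$ is the subtree spanned by its marks, called the \textit{spine} when there are two marks. Every endomorphism fixes the skeleton pointwise. A \textit{planted tree} has a single mark, of degree one, and the edge at this mark is its \textit{stem}. The rest of $T$ consists of planted trees attached at vertices of the skeleton, which we call \textit{branches}.

\begin{lemma}\label{lem:basic}
Let $T$ be a marked tree.
\begin{enumerate}[(i)]
\item $T$ is rigid if and only if it is retract-free.
\item If $T$ is rigid, then any subtree is rigid when marked with the marks of $T$ which it contains and the vertices where it meets the other edges of $T$.
\item If $T$ is rigid, then its branches are rigid, the branches at any one vertex are distinct, and deleting a branch leaves a rigid tree.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is well known; compare \cite[Section 3]{BBSW}. A non-injective endomorphism has a power which is a non-trivial retraction. Given a non-trivial automorphism $f$, choose a moved vertex $v$ nearest the root. Applying $f$ to $v$ and its descendants, and fixing everything else, is a non-trivial retraction. For (ii), extend an endomorphism of the subtree by the identity. Part (iii) follows from (ii), since skeletons are fixed and two equal branches at a vertex could be exchanged.
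\end{proof}

When using (ii), we take the vertex nearest the old root as the new root. We omit marks which are fixed anyway, such as those on a path between other marks or adjacent to a marked leaf.

\subsection{Generating series}

Given $z>0$, the \textit{weight} of $T$ is $z^{|T|}$, and the weight of a set of trees is the sum of their weights. Let $F(z)$ be the weight of the rigid trees with one mark. This is the growth series of the idempotents. Let $\cP$ be the set of rigid planted trees, and let $Y(z)$ be the weight of those whose stem reads a given $\alpha\in A$. The choice of $\alpha$ is irrelevant, here and in similar definitions below. Indeed, we may permute $X$ and, in the two-sided case, reverse all edges with a given label.

Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:FY}
Y\leq zF\qquad\text{and}\qquad F\leq\prod_{B\in\cP}(1+z^{|B|})\leq\exp(dY).
\end{equation}
Hence $F$ and $Y$ have the same radius of convergence $\rho$. We have $0<\rho\leq1$, since the number of trees counted by $F$ with $n$ edges lies between $1$ and $(4d)^n$.

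\begin{lemma}\label{lem:path}
The rigid trees with two marks whose spine reads a given non-empty word $\omega$ have weight at most $FY^{|\omega|}$. Those with no branch at the root have weight at most $Y^{|\omega|}$.
\end{lemma}
\begin{proof}
Each spine edge, together with the branches at its far end, forms a member of $\cP$. These trees and the branches at the root determine the whole tree.
\end{proof}

\section{Properties of rigid trees}\label{sec:props}

We call an edge of $T$ a \textit{cut edge} if no other edge has the same image in $\Gamma$.

\begin{lemma}\label{lem:cut}
Let $\eta$ be a cut edge of $T$. Let $T_1$ and $T_2$ be the components of $T-\eta$, each marked with its end of $\eta$ and the marks of $T$ which it contains. Then $T$ is rigid if and only if both $T_i$ are rigid. An edge of $T_i$ is a cut edge of $T_i$ if and only if it is a cut edge of $T$.
\end{lemma}
\begin{proof}
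The images of $T_1$ and $T_2$ are connected and avoid $\phi(\eta)$. As $\Gamma$ is a tree, they lie in different components of $\Gamma-\phi(\eta)$, which proves the last statement. It also follows that every endomorphism fixes $\eta$ and maps each $T_i$ to itself. So $T$ is rigid if both $T_i$ are, and the converse is Lemma~\ref{lem:basic}(ii).
\end{proof}

Delete all cut edges of $T$. The component containing the root is the \textit{root block}, and the cut edges meeting it are the \textit{exits}. A \textit{stub} is a rigid tree which consists only of its root block and its exits, and has all its marks in the root block. The \textit{series} of a set of stubs is the sum of the monomials $z^kw^m$, where $k$ is the number of edges in the root block and $m$ is the number of exits. Since each vertex has at most $d$ exits, $m\leq d(k+1)$.

\begin{example}
In the tree $(x_1x_1)^+(x_1x_2)^+$, the two edges at the root have the same image and the other two edges are cut edges. This tree is a stub, with monomial $z^2w^2$.
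\end{example}

Fix $\alpha\in A$. We define three series.
\begin{itemize}
\item $\Psi(z,w)$ is the series of all stubs with one mark.
\item $\Phi(z,w)$ is $z$ times the series of those whose image omits $\alpha^{-1}$.
\item $y(z)$ is the weight of the trees in $\cP$ whose stem is a cut edge reading $\alpha$.
\end{itemize}
In the left case every stem is a cut edge, so $y=Y$. In both cases, the stubs whose root block is a single vertex contribute $z(1+w)^q$ to $\Phi$. Subscripts will denote partial derivatives.

\begin{proposition}\label{prop:stubs}
The rigid trees with all marks in the root block are obtained, each exactly once, by taking a stub and replacing every exit by a tree of $\cP$ whose stem is a cut edge reading the same letter. In particular,
\[F(z)=\Psi(z,y(z))\qquad\text{and}\qquad y(z)=\Phi(z,y(z)).\]
\end{proposition}
\begin{proof}
The parts of $\Gamma$ beyond the images of distinct exits are disjoint from each other and from the image of the root block. So the replacements preserve the root block and the exits, and they preserve rigidity by Lemma~\ref{lem:cut}. The same lemma shows that truncating a rigid tree at its exits gives a stub. Stubs have no non-trivial automorphisms, so different replacements give different trees. Finally, a stem reading $\alpha$ is a cut edge exactly when the tree beyond it, rooted at the far end of the stem, has image omitting $\alpha^{-1}$.
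\end{proof}

\begin{lemma}\label{lem:apriori}
For $0<z\leq\rho$, we have $\Phi_w(z,y(z))\leq1$ and $y(z)\leq1/(q-1)$. Moreover $\rho\leq1/4$.
\end{lemma}
\begin{proof}
By monotone convergence we may assume $z<\rho$. Then $y'=\Phi_z+\Phi_wy'$ is finite and $\Phi_z\geq1$, so $\Phi_w<1$.

Take a stub counted by $\Phi$. At least $q$ edges of $\Gamma$ leave the image of its root block, read a letter of $A$, and do not lead to $\alpha^{-1}$. Each of them is either the image of an exit or \textit{vacant}. Attaching a pendant edge over a vacant edge gives a stub with one more exit, by Lemma~\ref{lem:cut}. The new stub and its new exit determine the old stub and the vacant edge.

Counting stubs with a distinguished exit gives $w\Phi_w$. Hence counting stubs with a distinguished vacant edge gives at most $\Phi_w$, and so $q\Phi\leq(1+w)\Phi_w$. At $w=y$ this yields $qy\leq1+y$. Lastly, $y\geq z(1+y)^2\geq4zy$.
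\end{proof}

We write $\tau=y(\rho)$, so that $\Phi(\rho,\tau)=\tau<\infty$.

We shall also cut trees along a spine. An \textit{$\alpha$-link} is a rigid tree $T$ with marks $(s,t)$, together with a letter $\beta\in A$, such that:
\begin{itemize}
\item $s$ has degree one, and the spine begins with a cut edge reading $\alpha$;
\item the spine has no other cut edge;
\item $\phi(t)\beta\notin\phi(T)$.
\end{itemize}
Its \textit{length} is that of its spine. Attaching a pendant edge reading $\beta$ at $t$ identifies $\alpha$-links with the trees counted by $\Phi$ in which one exit is distinguished and left unreplaced. So the $\alpha$-links have weight $\Phi_w(z,y(z))$.

Let $I_\ell$ be the weight at $z=\rho$ of the $\alpha$-links of length $\ell$, and put $I(\xi)=\sum_{\ell\geq1}I_\ell\xi^\ell$. Then $I(1)=\Phi_w(\rho,\tau)\leq1$. By induction on the degree,
\begin{equation}\label{eq:renewal}
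\text{every coefficient of }1/(1-I(\xi))\text{ is at most }1.
\end{equation}

\section{Growth of free adequate monoids}\label{sec:growth}

In the two-sided case we now assume $r\geq5$, that is, $q\geq9$. Until Section~\ref{sec:rank}, constants may depend on $r$.

\subsection{The reach of a branch}

Our first aim is to show that a branch is unlikely to reach a given distant vertex of $\Gamma$. In the two-sided case, put
\[b=\frac2{q+4}\qquad\text{and}\qquad\theta=\frac2q,\qquad\text{so that}\quad b(\theta^{-1}+q\theta)=1.\]
For $g\neq h$ in $\Gamma$, let $\Omega(h,g)$ be the set of words labelling walks from $h$ which reach $g$ for the first time at their last step. A vertex other than $g$ has one neighbour nearer to $g$ and $q$ neighbours further away. So induction on the maximal length of the words included gives
\begin{equation}\label{eq:passage}
\sum_{\omega\in\Omega(h,g)}b^{|\omega|}\leq\theta^{\dist(h,g)}.
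\end{equation}

\begin{lemma}\label{lem:boot}
In the two-sided case, $Y(\rho)\leq b$.
\end{lemma}
\begin{proof}
Suppose not. Then $Y(z)=b$ for some $z<\rho$. As $b>1/d$, we have $Y(z_0)=1/d$ for some $z_0<z$, and \eqref{eq:FY} gives $z>z_0\geq1/(ed)$.

Consider a tree of $\cP$ whose stem reads $\alpha$ and is not a cut edge. It has a vertex other than the root with position $1$. Let $t$ be such a vertex nearest the root. The path to $t$ reads $\alpha\omega$ with $\omega\in\Omega(\alpha,1)$. By Lemma~\ref{lem:path} and \eqref{eq:passage}, these trees have weight at most $b\theta$. This bound includes a contribution $bz$ from the case where $\omega=\alpha^{-1}$ and $t$ is a leaf. That case cannot occur, as $t$ would retract onto the root. Hence $b-y(z)\leq b\theta-bz$, and so
\[y(z)\geq b\Bigl(1-\theta+\frac1{ed}\Bigr).\]
If $q\geq11$, then $b(1-\theta)>1/(q-1)$, because $q^2-10q+4>0$. If $q=9$, the right-hand side is $\frac2{13}\bigl(\frac79+\frac1{10e}\bigr)>0.1253>\frac18$. Both contradict Lemma~\ref{lem:apriori}.
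\end{proof}

Thus $Y(\rho)$ and $F(\rho)$ are finite in both cases. From now on weights are taken at $z=\rho$ unless stated otherwise, and we write $\nu(B)=\rho^{|B|}$ for $B\in\cP$. In the left case, put $\theta=1/r$.

\begin{proposition}\label{prop:reach}
There is a constant $C_0$ such that, for every $g\in\Gamma$, the trees of $\cP$ whose image contains $g$ have weight at most $C_0\theta^{|g|}$.
\end{proposition}
\begin{proof}
As $\cP$ has finite weight, we may assume $g\neq1$. In the two-sided case, mark a vertex of position $g$ nearest the root, and apply Lemmas~\ref{lem:path} and~\ref{lem:boot} and \eqref{eq:passage}.

In the left case, only positive words $g$ occur. Any automorphism of the rooted $r$-ary tree of positive words can be applied to the positions of a left tree. This relabels its edges without changing its endomorphisms. So the weight in question depends only on $j=|g|$, and we call it $h_j$. For $x\in X$, the trees whose image contains $g$ but not $gx$ have weight $h_j-h_{j+1}$.

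In such a tree, mark a vertex of position $g$ and cut along the spine at every cut edge. Together with the final letter $x$, this gives a sequence of links of total length $j$. Sum over the $r^j$ pairs $(g,x)$ in which $g$ has a given first letter. By \eqref{eq:renewal}, we obtain $r^j(h_j-h_{j+1})\leq1$. Since $\cP$ has finite weight, $h_j\to0$. Hence $h_j\leq2r^{-j}$.
\end{proof}

We also need most spines to avoid covering their own edges. Given $\varepsilon\in(0,1]$, call a word $\omega\in A^\ell$ \textit{good} if its walk from $1$ crosses at least $\varepsilon\ell$ edges of the geodesic between its endpoints exactly once. Call it \textit{bad} otherwise. In the left case every word is good, and we take $\varepsilon=1$.

\begin{lemma}\label{lem:good}
In the two-sided case, $\varepsilon$ can be chosen so that the sum of $b^\ell$ over the bad words of length $\ell$ decays exponentially in $\ell$.
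\end{lemma}
\begin{proof}
Put $\mu=q/4$, so that $\mu>1$ and $\mu^3>q$. We have $b(2\mu+(q-1)\theta)=1-\frac4{q(q+4)}<1$, and the function $u\mapsto u^{-1}+qu$ is decreasing near $\theta$. So for some $\theta_1$ slightly larger than $\theta$,
\[\kappa:=\max\bigl\{b(\theta_1^{-1}+q\theta_1),\ b(2\mu+(q-1)\theta_1)\bigr\}<1.\]

Fix $g\in\Gamma$, and let $\Pi$ be the geodesic from $1$ to $g$. Give each edge of $\Pi$ the value $b\mu$, and each other edge of $\Gamma$ the value $b$. The resulting weighted adjacency operator maps the function $h\mapsto\theta_1^{\dist(h,\Pi)}$ to a function at most $\kappa$ times as large. Therefore $\sum b^\ell\mu^{m(\omega)}\leq\kappa^\ell$, where $\omega$ ranges over the walks of length $\ell$ from $1$ to $g$, and $m(\omega)$ is the number of steps along $\Pi$.

Every edge of $\Pi$ is crossed an odd number of times, so a bad word has $m(\omega)\geq3|g|-2\varepsilon\ell$. The sum in the statement is thus at most $\kappa^\ell\mu^{2\varepsilon\ell}\sum_g\mu^{-3|g|}$. The last sum converges because $\mu^3>q$. Choose $\varepsilon$ with $\kappa\mu^{2\varepsilon}<1$.
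\end{proof}

\subsection{The size of a block}

Let $K$ be a marked tree equal to its own skeleton, and let $Z(K)$ be the weight of the rigid trees with skeleton $K$. The next lemma shows that branches seldom destroy all the cut edges of $K$.

\begin{lemma}\label{lem:cover}
For each $\sigma>0$ there is $c>0$ with the following property. Suppose that $K$ has $n\geq1$ edges, and that $E$ is a set of at least $\sigma n$ cut edges of $K$ whose images lie on one geodesic $\Pi$. Then the rigid trees with skeleton $K$ in which no member of $E$ is a cut edge have weight at most $e^{-cn}Z(K)$.
\end{lemma}
\begin{proof}
A rigid tree with skeleton $K$ is specified by a finite set of pairs $p=(v,B)$, where $v$ is a vertex of $K$ and $B\in\cP$ is a branch at $v$. Write $\nu(p)=\nu(B)\leq1/4$. Since $Z(K)\leq\rho^nF(\rho)^{n+1}<\infty$, we may choose such a set $\cB$ at random, with probability proportional to the weight of its tree.

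Enumerate the pairs. Deleting a branch preserves rigidity. So, given which earlier pairs belong to $\cB$, the probability that the next pair $p$ belongs to $\cB$ is at most $\nu(p)$. We may therefore couple $\cB$ with a random set $\cB'\supseteq\cB$ containing each $p$ independently with probability $\nu(p)$.

Say that $p=(v,B)$ \textit{covers} an edge of $\Pi$ if that edge lies in $\phi(v)\phi(B)$. It suffices to bound the probability that every edge of $\phi(E)$ is covered by a member of $\cB'$. Let $m(p)$ be the greatest distance from $\phi(v)$ to a vertex of $\Pi$ in $\phi(v)\phi(B)$, or $0$ if there is no such vertex. Then $p$ covers a subpath of $\Pi$ with at most $2m(p)$ edges. At most two vertices of $\Pi$ lie at any given distance from $\phi(v)$, so Proposition~\ref{prop:reach} gives
\begin{equation}\label{eq:m}
\sum_{m(p)=j}\nu(p)\leq2(n+1)C_0\theta^j\leq4nC_0\theta^j\qquad(j\geq1).
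\end{equation}

Define the \textit{load} of an edge of $\Pi$ to be the sum of $\nu(p)$ over the pairs covering it. By \eqref{eq:m}, the total load is at most $C_1n$ for a constant $C_1$. Hence at least $\sigma n/2$ edges of $\phi(E)$ have load at most $L_0=2C_1/\sigma$. We call these edges \textit{light}. A light edge is left uncovered with probability at least $e^{-2L_0}$. Fix $\kappa>0$ such that
\[1-e^{-2L_0}\leq e^{-\kappa}\qquad\text{and}\qquad\theta e^{2\kappa}<1.\]

Let $R$ be a positive integer. Call $p$ \textit{short} if $m(p)\leq R$, and \textit{long} otherwise. Selecting every $2R$-th light edge along $\Pi$, beginning with the first, gives $N\geq\sigma n/(4R)$ edges, no two of which are covered by the same short pair. Let $W$ be the sum of $2m(p)$ over the long pairs in $\cB'$. Given the long pairs, at least $N-W$ selected edges must still be covered by short pairs. These events are independent, and each has probability at most $e^{-\kappa}$. By \eqref{eq:m}, the required probability is thus at most
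\[e^{-\kappa N}\,\mathbb E\,e^{\kappa W}\leq\exp\Bigl(-\frac{\kappa\sigma n}{4R}+4nC_0\sum_{j>R}(\theta e^{2\kappa})^j\Bigr).\]
The sum over $j$ decays exponentially in $R$, so a sufficiently large $R$, independent of $K$, proves the lemma.
\end{proof}

Let $G_\ell$ be the weight of the rigid trees with two marks and spine of length $\ell$. Let $J_\ell$ be the weight of those with no cut edge on the spine. Put $G(\xi)=\sum G_\ell\xi^\ell$ and $J(\xi)=\sum J_\ell\xi^\ell$.

\begin{proposition}\label{prop:spine}
The sequence $G_\ell$ is bounded, and $J_\ell$ decays exponentially.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:cover} to spines reading good words, and Lemmas~\ref{lem:path}, \ref{lem:boot} and~\ref{lem:good} to the others. This gives constants $C,c>0$ with
\begin{equation}\label{eq:JG}
J_\ell\leq Ce^{-c\ell}(G_\ell+1).
\end{equation}

Now take a tree whose spine has a cut edge, and split it at all such edges. We obtain a tree counted by $J$ together with the next letter, then a possibly empty sequence of links, and finally an edge followed by a tree counted by $J$. Hence, coefficient by coefficient,
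\begin{equation}\label{eq:GJ}
G(\xi)\leq J(\xi)+\frac{d\rho\,\xi\,J(\xi)^2}{1-I(\xi)}.
\end{equation}

The radius of convergence $\xi_0$ of $G$ is positive by Lemma~\ref{lem:path}. By \eqref{eq:JG}, the radius of $J$ is at least $e^c\min(1,\xi_0)$. By \eqref{eq:GJ} and \eqref{eq:renewal}, it follows that $\xi_0\geq\min(1,e^c\min(1,\xi_0))$, which forces $\xi_0\geq1$. So $J$ has radius greater than $1$, and $G_\ell\leq J_\ell+d\rho J(1)^2$ is bounded.
\end{proof}

Let $\cD$ be the set of rigid trees with two marks, both in the root block. For $T\in\cD$, let $N(T)$ be the number of vertices in the root block.

\begin{proposition}\label{prop:moments}
For every positive integer $k$, we have $\sum_{T\in\cD}N(T)^k\rho^{|T|}<\infty$.
\end{proposition}
\begin{proof}
Put $G_*=\sup_\ell G_\ell$. Let $\cD_L$ consist of the trees of $\cD$ in which the greatest distance from the root to a vertex of the root block is $L$. We first show that the weight of $\cD_L$ decays exponentially.

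Let $T\in\cD_L$ have marks $(s,t)$, where $L\geq1$. The trees with $\dist(s,t)\geq\varepsilon L/2$ have weight at most $\sum_{\ell\geq\varepsilon L/2}J_\ell$, which decays exponentially. In each remaining tree, add a third mark $v$ in the root block at distance $L$ from $s$. The new skeleton $K$ consists of the path from $s$ to $v$, reading some word $\omega$, and a path of fewer than $\varepsilon L/2$ edges attached to it. None of its edges is a cut edge of $T$.

Split off the part of $T$ which leaves the first path towards $t$. This shows that the sum of $Z(K)$ over all these skeletons is at most $(L+1)^2G_*^2$. It also shows that the sum over those with $\omega$ bad is at most $(L+1)^2G_*F(\rho)\sum_{\omega\text{ bad}}b^L$, which decays exponentially. If $\omega$ is good, then $K$ has at most $2L$ edges, and at least $\varepsilon L/2$ of them are cut edges of $K$ lying over the geodesic from $1$ to $\phi(v)$. So Lemma~\ref{lem:cover} applies with $\sigma=\varepsilon/4$, and the claim follows.

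Next, let $M_k(L)$ be the weight of the rigid trees with a root and $k$ further marks, all within distance $L$ of the root. The path to the last mark leaves the skeleton of the other marks at one of at most $kL+1$ vertices. Splitting there gives
\[M_k(L)\leq(kL+1)(L+1)G_*M_{k-1}(L),\qquad M_0(L)=F(\rho).\]
Hence $M_k(L)$ is bounded by a polynomial in $L$. Marking $2k$ vertices of the root block shows that $\sum_{T\in\cD_L}N(T)^{2k}\rho^{|T|}\leq M_{2k+1}(L)$. By the Cauchy--Schwarz inequality, $\sum_{T\in\cD_L}N(T)^k\rho^{|T|}$ decays exponentially in $L$.
\end{proof}

\begin{proposition}\label{prop:critical}
We have $\Phi_w(\rho,\tau)=1$.
\end{proposition}
\begin{proof}
Otherwise $I(1)<1$, and $G(1)$ is finite by \eqref{eq:GJ} and Proposition~\ref{prop:spine}. Let $\chi_n(z)$ be the weight at $z$ of the rigid trees with two marks and at most $n$ edges.

A rigid tree with three marks splits, at the median of the marks, into three rigid trees with two marks each. (We assign the branches at the median to the piece containing the root.) Thus $z\chi_n'\leq\chi_n^3$, and so $(\chi_n^{-2})'\geq-2/\rho$ for $z\geq\rho$. Therefore
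\[\chi_n(z)^{-2}\geq G(1)^{-2}-2(z-\rho)/\rho\qquad(z\geq\rho).\]
For $z$ slightly larger than $\rho$, this bounds $\chi_n(z)$ independently of $n$. Then $F(z)$ is finite, contrary to the definition of $\rho$.
\end{proof}

\subsection{Sphere growth}

Call a series $\Theta(z,w)$ with non-negative coefficients \textit{tame} if it and all its partial derivatives are finite at $(\rho,\tau)$. By Propositions~\ref{prop:stubs} and~\ref{prop:moments}, the series of any set of stubs with one or two marks is tame. Sums, products and derivatives of tame series are tame. So is $1/(1-\Theta)$, provided $\Theta$ is tame and $\Theta(\rho,\tau)<1$.

In the next statement, the constants on the right are evaluated at $(\rho,\tau)$. Note that $\Phi_z$ and $\Phi_{ww}$ are positive there, because $\Phi$ contains $z(1+w)^q$.

\begin{proposition}\label{prop:transfer}
For every tame series $\Theta$, as $n\to\infty$,
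\begin{align*}
\rho^nn^{3/2}\,[z^n]\,\Theta(z,y(z))&\longrightarrow\Theta_w\sqrt{\frac{\rho\Phi_z}{2\pi\Phi_{ww}}},\\
\rho^nn^{1/2}\,[z^n]\,\frac{\Theta(z,y(z))}{1-\Phi_w(z,y(z))}&\longrightarrow\frac{\Theta}{\sqrt{2\pi\rho\Phi_z\Phi_{ww}}}.
\end{align*}
\end{proposition}
\begin{proof}
Let $\cW$ be the Banach algebra of power series $f=\sum f_n\zeta^n$ with $\sum|f_n|<\infty$. Let $\cA$ consist of those $f\in\cW$ with $nf_n\to0$. We use two elementary facts.
\begin{enumerate}[(a)]
\item If $f\in\cW$ and $g_n\to0$, then $(fg)_n\to0$. By the product rule, $\cA$ is therefore closed under multiplication.
\item If $f\in\cA$ and $n^{1/2}g_n\to c$, then $n^{1/2}(fg)_n\to cf(1)$.
\end{enumerate}
For (b), apply dominated convergence to the terms $f_kg_{n-k}$ with $k\leq n/2$. The other terms contribute $o(1/n)\cdot O(n^{1/2})$.

For tame $\Theta$, write $\widehat\Theta(\zeta)=\Theta(\rho\zeta,y(\rho\zeta))\in\cW$, and put $\Delta=1-\widehat{\Phi_w}$. The coefficients of $\widehat{\Phi_w}$ are non-negative, they sum to $1$ by Proposition~\ref{prop:critical}, and the coefficient of $\zeta$ is positive. So $\zeta=1$ is the only zero of $\Delta$ in the closed unit disc. Differentiating $y=\Phi(z,y)$ gives
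\begin{equation}\label{eq:derivative}
\widehat\Theta'=\rho\,\widehat{\Theta_z}+\rho\,\widehat{\Theta_w}\,\widehat{\Phi_z}/\Delta.
\end{equation}
Taking $\Theta=\Phi_w$, we find that $(\Delta^2)'=-P$, where
\[P=2\rho\bigl(\Delta\,\widehat{\Phi_{wz}}+\widehat{\Phi_{ww}}\,\widehat{\Phi_z}\bigr)\in\cW,\qquad P(1)=2\rho\Phi_z\Phi_{ww}>0.\]
Integrating, and using $\Delta(1)=0$, gives
\[\Delta^2=(1-\zeta)H,\qquad\text{where}\quad H_k=\sum_{j\geq k}\frac{P_j}{j+1}.\]
Now $\sum_k|H_k|\leq\sum_j|P_j|$ and $k|H_k|\leq\sum_{j\geq k}|P_j|$, so $H\in\cA$. Moreover $H(0)=1$ and $H(1)=P(1)$, and $H$ has no zero in the closed disc.

By Wiener's lemma, an element of $\cW$ with no zero in the closed disc is a unit. So the series $H(u\zeta)$, for $0\leq u\leq1$, form a path of units from $1$ to $H$. In a commutative Banach algebra, the identity component of the group of units consists of exponentials (see \cite[Chapter 10]{RUD}). Hence $H^{-1/2}\in\cW$. Its derivative is $-\frac12H^{-3/2}H'$, so $H^{-1/2}\in\cA$ by (a). Applying (b) to $1/\Delta=H^{-1/2}(1-\zeta)^{-1/2}$ gives
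\[n^{1/2}\,[\zeta^n]\,\Delta^{-1}\longrightarrow(\pi P(1))^{-1/2}.\]

By (a) and \eqref{eq:derivative}, it follows that $\widehat\Theta\in\cA$ for every tame $\Theta$. The second limit now follows from (b). For the first, we use \eqref{eq:derivative} again. The coefficients of $\widehat{\Theta_z}$ are $o(1/n)$, and (b) applies to the other term, since $\widehat{\Theta_w}\widehat{\Phi_z}\in\cA$.
\end{proof}

It remains to count all elements of the monoid. These are the rigid trees with two marks whose spine reads a positive word. Fix $\alpha\in X$, and define the following tame series. They do not depend on $\alpha$, as we may permute $X$.
\begin{itemize}
\item $\Xi$ is the series of the stubs with two marks whose spine reads a positive word, possibly empty.
\item $\Lambda$ is $z$ times the series of those whose image also omits $\alpha^{-1}$.
\item Regard $\Psi_w$ and $\Phi_w$ as counting stubs with a distinguished exit. Then $\Psi^+$ and $\Phi^+$ count only the terms in which the path from the root through that exit reads a positive word.
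\end{itemize}
Split an element at every cut edge of its spine. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:stubs}, the growth series of the monoid is the value at $w=y(z)$ of
\begin{equation}\label{eq:elements}
\Xi+\frac{\Psi^+\Lambda}{1-\Phi^+}.
\end{equation}
We write $\lambda_r$ for $1/\rho$ in the left case, and $\gamma_r$ for $1/\rho$ in the two-sided case.

\begin{theorem}\label{thm:left}
For every $r\geq2$, there are constants $c,c'>0$ such that, in the free left adequate monoid of rank $r$,
\[|S_L(n)|\sim c\,\lambda_r^n\,n^{-1/2}\qquad\text{and}\qquad|S_{L,E}(n)|\sim c'\lambda_r^n\,n^{-3/2}.\]
\end{theorem}
\begin{proof}
For the idempotents, apply Proposition~\ref{prop:transfer} to $\Psi$. Every path from the root reads a positive word, so $\Phi^+=\Phi_w$. The first formula follows by applying Proposition~\ref{prop:transfer} to the two terms of \eqref{eq:elements}, of which the second dominates.
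\end{proof}

\begin{theorem}\label{thm:two}
For every $r\geq5$, there are constants $c>c'>0$ such that, in the free adequate monoid of rank $r$,
\[|S(n)|\sim c\,\gamma_r^n\,n^{-3/2}\qquad\text{and}\qquad|S_E(n)|\sim c'\gamma_r^n\,n^{-3/2}.\]
\end{theorem}
\begin{proof}
Now $\Phi_w$ has terms which do not occur in $\Phi^+$, such as a one-vertex block with distinguished exit reading $\beta^{-1}$, for $\beta\in X\setminus\{\alpha\}$. So $\Phi^+(\rho,\tau)<1$, and the series $\Theta$ in \eqref{eq:elements} is tame. We apply Proposition~\ref{prop:transfer} to $\Theta$ and to $\Psi$. The series $\Xi-\Psi$ has non-negative coefficients, and the second term of \eqref{eq:elements} involves $w$. Hence $\Theta_w>\Psi_w>0$ at $(\rho,\tau)$, which gives $c>c'>0$.
\end{proof}

\begin{corollary}\label{cor:rate}
In Theorems~\ref{thm:left} and~\ref{thm:two}, the reciprocal of the growth rate is the largest $z$ such that $\Phi(z,w)\leq w$ for some $w>0$.
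\end{corollary}
\begin{proof}
We have $\Phi(\rho,\tau)=\tau$. Conversely, if $\Phi(z,w)\leq w$, then iterating $\Phi(z,\cdot)$ from $0$ shows that $y(z)\leq w$. By Proposition~\ref{prop:transfer} with $\Theta=w$, the series $y$ has radius $\rho$. So $z\leq\rho$.
\end{proof}

Each coefficient of $\Phi$ can be found by a finite search. Truncating $\Phi$ in Corollary~\ref{cor:rate} gives explicit lower bounds for the growth rate.

\subsection{Large rank}\label{sec:rank}

Three kinds of block suffice to find the growth rates up to an error which vanishes as the rank grows.

\begin{theorem}\label{thm:rank}
As $r\to\infty$,
\[\lambda_r=er-1+\frac1{2e}+O(1/r)\qquad\text{and}\qquad\gamma_r=2er-2+\frac1{2e}+O(1/r).\]
\end{theorem}
\begin{proof}
Put $\delta=d-q\in\{0,1\}$ and $c_0=-(1+\delta)/e+1/(2e^2)$. It suffices to prove that
\begin{equation}\label{eq:target}
d\rho=e^{-1}(1-c_0/d)+O(d^{-2}).
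\end{equation}
We write $z=\zeta/d$ and $w=u/d$. All estimates below are uniform for $\zeta,u\in[0,2]$.

For the lower bound on $\rho$, take a tree of $\cP$ with stem reading $\alpha$, and consider the subtrees leaving the far end of the stem by a letter $\beta$. They are distinct members of $\cP$. If one of them is a single edge, then it is the only one, and $\beta\neq\alpha^{-1}$. By induction on depth, it follows that $Y(z)\leq w$ whenever $w\geq z$ and
\[z\,(z+e^{w-z})^q\,e^{\delta(w-z)}\leq w.\]
After multiplication by $d$, the left-hand side equals
\[\zeta e^u\Bigl(1+\frac{-\delta\zeta-\zeta u+\zeta^2/2}{d}+O(d^{-2})\Bigr).\]
The numerator takes the value $c_0$ at $(\zeta,u)=(1/e,1)$. So the inequality holds for $u=1$ and $\zeta=e^{-1}(1-c_0/d)-Cd^{-2}$, if the constant $C$ is large enough. This proves the lower bound in \eqref{eq:target}.

For the upper bound, we retain the following terms of $\Phi$.
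\begin{itemize}
\item A one-vertex block contributes $z(1+w)^q$.
\item The root may have two children reading the same letter. Each child needs at least one exit, and they share $q$ possible exit letters. This contributes
\[\tfrac q2z^3(1+w)^{q-1}\bigl((1+2w)^q-2(1+w)^q+1\bigr).\]
\item In the two-sided case, the block may be a path from the root reading $\beta\beta^{-1}$. Its last vertex needs at least one exit, and shares $q-1$ possible exit letters with the root. This contributes
\[\delta qz^3(1+w)^q\bigl((1+2w)^{q-1}-(1+w)^{q-1}\bigr).\]
\end{itemize}
All these trees are rigid, since endomorphisms fix exits. The sum of the three contributions, multiplied by $d$, is $\zeta e^u(1+c_1(\zeta,u)/d+O(d^{-2}))$, where
\[c_1(\zeta,u)=-\delta u-\tfrac12u^2+\tfrac12\zeta^2(e^u-1)^2+\delta\zeta^2e^u(e^u-1).\]
Again $c_1(1/e,1)=c_0$.

Now take $\zeta=d\rho$ and $u=d\tau$. By Lemma~\ref{lem:apriori}, $\zeta\leq u\leq2$. Since $\Phi(\rho,\tau)=\tau$,
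\[\zeta\leq ue^{-u}-\zeta c_1(\zeta,u)/d+O(d^{-2}).\]
Together with the lower bound, this shows that $\zeta=e^{-1}+O(1/d)$. There is $\kappa>0$ with $ue^{-u}\leq e^{-1}-\kappa(u-1)^2$ on $[0,2]$. Hence
\[\zeta\leq e^{-1}(1-c_0/d)-\kappa(u-1)^2+O(|u-1|/d)+O(d^{-2}).\]
The two terms involving $u$ have sum at most $O(d^{-2})$, which proves \eqref{eq:target}.
\end{proof}

The assumption $r\geq5$ was needed only for the estimates in Lemma~\ref{lem:boot}, Proposition~\ref{prop:reach} and Lemma~\ref{lem:good}. In rank one, $\Gamma$ is a line, and we expect that a different decomposition is required.

\begin{question}
Does the conclusion of Theorem~\ref{thm:two} hold in ranks $1$ to $4$?
\end{question}

\begin{question}
Are $\lambda_r$ and $\gamma_r$ algebraic, as the growth rates of free inverse monoids are?
\end{question}

\section{Identities of free adequate monoids}\label{sec:identities}

To show that $\fad(a)$ has no non-trivial monoid identities, Aird and Heath encode each letter by an edge carrying one long path \cite[Section 5.2]{AH}. We use two such paths, whose lengths vary in opposite directions. This prevents the encoding of one letter from mapping into that of another.

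\begin{theorem}\label{thm:discriminate}
For every set $X$ and every finite subset $\Sigma\subseteq\fad(X)$, there is a morphism of biunary monoids $\fad(X)\to\fad(a)$ which is injective on $\Sigma$.
\end{theorem}
\begin{proof}
Suppose that the trees of $\Sigma$ have at most $n$ edges, with labels among $x_1,\dots,x_r$. Fix $N>2n+5r+2$. Define a morphism $\psi$ by
\[\psi(x_i)=a\,\bigl(a(a^{N+i})^*\bigr)^+\bigl((a^{N-i})^+a\bigr)^*\,a,\]
sending any other letters to the identity.

For $T\in\Sigma$, form an $a$-tree $T'$ by replacing each edge $\eta\colon u\to v$ labelled $x_i$ with:
\begin{itemize}
\item two paths $u\to m_\eta\to v$ and $o_\eta\to m_\eta\to p_\eta$;
\item a directed path of length $N+i$ ending at $p_\eta$;
\item a directed path of length $N-i$ beginning at $o_\eta$.
\end{itemize}
We call the last two paths \textit{tails}. This substitution commutes with the operations on trees, so $\psi(T)=\overline{T'}$ by Theorem~\ref{thm:kam}. It therefore suffices to show, for $S,T\in\Sigma$, that any morphism $f\colon S'\to T'$ gives rise to a morphism $S\to T$.

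Each $p_\eta$ is a sink and each $o_\eta$ is a source. So a directed path in $T'$ either lies in one tail or has length at most $2n+2$. Hence $f$ maps tails into tails. Let $\eta$ be an edge of $S$ labelled $x_i$. All tails have length between $N-r$ and $N+r$. So $f(o_\eta)$ is within distance $2r$ of the beginning of a tail, and $f(p_\eta)$ is within distance $2r$ of the end of a tail. These two vertices are joined by a directed path of length $2<N-5r$, so the tails are different.

The only directed paths of length two between different tails of $T'$ are the paths $o_{\eta'}\to m_{\eta'}\to p_{\eta'}$. Thus $f$ maps $o_\eta,m_\eta,p_\eta$ to $o_{\eta'},m_{\eta'},p_{\eta'}$ for some edge $\eta'$ of $T$, labelled $x_j$ say. Comparing tails gives $N+i\leq N+j$ and $N-i\leq N-j$, so $i=j$.

Let $h$ fix the vertices of $T$, and send each $o_{\eta'}$ and $p_{\eta'}$ to the initial and terminal vertex of $\eta'$ respectively. If $\eta$ runs from $u$ to $v$, then $f(u)$ is an in-neighbour of $m_{\eta'}$ and $f(v)$ is an out-neighbour. So $h(f(u))$ and $h(f(v))$ are the initial and terminal vertices of $\eta'$. Since $h\circ f$ also preserves the start and end, it defines a morphism $S\to T$.
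\end{proof}

\begin{corollary}
An enriched identity holds in $\fad(a)$ if and only if it holds in every Ehresmann monoid. In particular, $\fad(a)$ generates the variety of Ehresmann monoids and is finitely based. Moreover, all free adequate monoids of non-zero rank satisfy the same universal first-order sentences.
\end{corollary}
\begin{proof}
For non-empty $X$, the monoid $\fad(a)$ embeds in $\fad(X)$. Conversely, if a universal sentence fails in $\fad(X)$, its failure is witnessed by finitely many equalities and inequalities between elements. By Theorem~\ref{thm:discriminate}, some morphism to $\fad(a)$ preserves them all. This proves the last statement. The others follow because, for countably infinite $X$, the identities of the free Ehresmann monoid $\fad(X)$ are exactly those of its variety.
\end{proof}

Consequently, the quadratic time algorithm of Kambites and Kazda \cite{KK} for the word problem in free adequate monoids also decides which enriched identities hold in $\fad(a)$.

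\end{document}
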